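# A short proof that equationally restricted entailment in separation logic is 2-EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echenim, Iosif and Peltier proved that entailment between symbolic heaps is 2-EXPTIME-complete for progressing, connected and equationally restricted inductive definitions. We give a short, self-contained proof of both bounds. For the upper bound, we express satisfaction of the right-hand side by a single linear equation with one summand per heap cell. Connectivity keeps the partial sums small, so a tree automaton can add them up while reading an unfolding of the left-hand side. The argument needs no hypothesis on the left-hand side.

## 1. The theorem and earlier work

### Definitions

Let $C$ be a finite set of constants and let $\kappa\ge1$. A *term* is a variable or a constant. A *symbolic heap* is a formula $\exists\vec z.\,A_1*\dots*A_k$, written $\mathsf{emp}$ if it has no atoms. Each $A_i$ is a points-to atom $t_0\mapsto(t_1,\dots,t_\kappa)$, a predicate atom $p(\vec t)$, an equality $t=t'$, or a disequality $t\ne t'$. Predicates are defined by *rules* $p(\vec x)\Leftarrow\rho$, where $\rho$ is a symbolic heap whose free variables are among the distinct variables $\vec x$.

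Fix a countably infinite set of *locations*. A *store* $s$ maps constants to locations, and a *heap* $h$ is a finite partial map from locations to $\kappa$-tuples of locations. A points-to atom describes a one-cell heap, (dis)equalities require the empty heap, and $*$ is union of heaps with disjoint domains. A formula holds if one of its predicate-free unfoldings holds.

A *sequent* $\varphi\vdash\psi_1,\dots,\psi_n$ consists of symbolic heaps without free variables, with $\varphi$ quantifier-free. It is *valid* if every model $(s,h)$ of $\varphi$ satisfies some $\psi_i$. An *entailment problem* consists of finitely many rules and sequents, and asks whether all the sequents are valid.

Each predicate has a *root*, which is an argument position or a constant. This determines a root term in each of its atoms. Following [1]:

* A rule is *progressing* if it has exactly one points-to atom $t_0\mapsto(t_1,\dots,t_\kappa)$, and $t_0$ is the root of its head.
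* Such a rule is *connected* if the root of every predicate atom in its body lies in $\{t_1,\dots,t_\kappa\}\cup C$.
* A problem is *e-restricted* if every equality and disequality in it involves a constant.

**Theorem 1** (Echenim, Iosif and Peltier [1]). *Validity of progressing, connected and e-restricted entailment problems is 2-EXPTIME-complete.*

### Known proofs

The earlier literature assumes that rules are *established*: every existential variable is allocated in every complete unfolding. For progressing, connected and established rules, Iosif, Rogalewicz and Šimáček [5] proved decidability. Matheja, Pagel and Zuleger [7], building on [6], proved the doubly exponential upper bound.

I know of two routes to the upper bound in Theorem 1.

1. The proof in [1] normalizes the rules and introduces context predicates, a variant of the magic wand. It abstracts heaps by sets of "core formulae" with two special quantifiers. It then proves that operations for composition and for adding and removing variables are exact on these abstractions.
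2. The same authors [3] reduce a larger class, whose left-hand rules need only be progressing, to the established case. One then applies [7], or the later sequent calculus of Echenim and Peltier [4], which has a more modular correctness proof.

Both routes need a language of formulas for partial unfoldings and a calculus for combining or splitting them. The lower bound is proved in a separate paper [2].

### What is new

The contribution is a proof that needs no normalization, no formulas for partial unfoldings, and no such calculus. Two devices replace them.

* A partial unfolding of the right-hand side is summarized by a formal sum, "heads minus calls". Composition is then addition.
* Locations are rational numbers. Freshness of locations and acyclicity of unfoldings both become local order constraints, so a single symmetry argument handles all renaming.

The proof also gives a stronger upper bound. Let $N$ be the size of the problem, including $C$. Let $w$, with $2\le w\le N$, bound $|C|$ and the size of each rule and formula. The *right rules* of a sequent are those reachable from the $\psi_i$.

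**Theorem 2.** *Suppose that the right rules are progressing and connected, and that every disequality in them or in the $\psi_i$ involves a constant. Then validity is decidable in time $2^{2^{O(w^2\log N)}}$. All other rules may be arbitrary, and $\kappa$ and $C$ are part of the input.*

The bound stated in [1] is $2^{2^{O(w^8\log N)}}$. Unlike [3], Theorem 2 does not require progress on the left.

**Theorem 3.** *The problem in Theorem 1 is 2-EXPTIME-hard for every fixed $\kappa\ge2$, even with a fixed set of constants.*

Theorems 2 and 3 imply Theorem 1. The only external result we use is that 2-EXPTIME equals alternating exponential space [12].

**Borrowed ideas.** Restricting attention to most general models is the idea behind the normal structures of [1]. That connectivity limits how often an unfolding crosses a boundary is central to [1, 6, 7]. Tree automata on unfoldings appear in [8, 9]. Describing derivations by flow equations and ranks is familiar from Parikh images [10], and quotienting by symmetries from automata over infinite alphabets [11]. The lower bound follows the "candidate computations versus errors" plan of [2, 9]. The reduction in [2] avoids equalities altogether, whereas ours uses equalities with constants, as Theorem 1 permits.

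## 2. The upper bound

### 2.1 Derivations

It suffices to treat one sequent. Take the set of locations to be $\mathbb Q$. Satisfaction is invariant under permutations of locations, so it suffices to check each of the at most $w^w$ stores with values in $\{1,\dots,|C|\}$. **Fix such a store $s$, and put $K=s(C)$.**

Replace every points-to atom in the $\psi_i$ by an atom of a new predicate, with the right rule
$$\mathit{pt}(x_0,\dots,x_\kappa)\Leftarrow x_0\mapsto(x_1,\dots,x_\kappa).$$
Add new nullary predicates $\Phi$ and $\Psi$, with rules $\Phi\Leftarrow\varphi$ and $\Psi\Leftarrow\psi_i$ for each $i$. The rules for $\Phi$ and $\Psi$ do not count as right rules. These changes increase $N$ and $w$ by at most a constant factor.

A *cell* is a tuple $\ell_0\mapsto(\ell_1,\dots,\ell_\kappa)$ of locations, with *address* $\ell_0$ and *fields* $\ell_1,\dots,\ell_\kappa$. A finite multiset of cells *clashes* if two of its members have the same address. Heaps are exactly the finite multisets that do not clash.

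An *instance* of a rule is an assignment $\nu$ of locations to its parameters, its existential variables and all constants, which extends $s$ and satisfies the rule's (dis)equalities. Applying $\nu$ to the rule gives:

* a *head*, which is a ground atom $p(\vec\ell)$;
* a list of *calls*, the ground predicate atoms of the body;
* a multiset of cells.

A *derivation* $D$ is a finite ordered tree with an instance $\nu_v$ at each node $v$, such that the heads of the children of $v$ are, in order, the calls of $v$. We write $D_v$ for the subtree at $v$, and $\operatorname{cells}(D)$ for the multiset of all cells of $D$. A *$\Phi$-derivation* has head $\Phi$ at its root, and likewise for $\Psi$.

A derivation is just a complete unfolding together with values for its variables. So for every heap $h$:

* $(s,h)\models\varphi$ if and only if $h=\operatorname{cells}(D)$ for some $\Phi$-derivation $D$;
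* $(s,h)$ satisfies some $\psi_i$ if and only if $h=\operatorname{cells}(E)$ for some $\Psi$-derivation $E$.

The root of a $\Psi$-derivation has no cell and at most $w$ children. Progress and connectivity give the following property.

> **(PC)** Every non-root node of a $\Psi$-derivation has exactly one cell. If its parent is not the root, then the address of this cell lies in $K$ or is a field of the parent's cell.

The *label* of an instance consists of its rule and the equivalence relation $\nu(t)=\nu(t')$ on the rule's variables and $C$. There are $N^{O(w)}$ labels. The *shape* of a derivation is its tree of labels. Our automata will read shapes.

### 2.2 Most general derivations

Let $v$ be a node of a $\Phi$-derivation. Its *boundary* $B(v)$ consists of $K$ and the arguments of its head, so $|B(v)|\le2w$. A location *occurs* at $v$ if it is a value of $\nu_v$. It is *born* at $v$ if it occurs at $v$ and is not in $B(v)$.

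Suppose $\ell\notin K$ occurs at $v$. Either it is born at $v$, or it is an argument of the head and so occurs at the parent. Since $\Phi$ has no arguments, walking up from $v$ we reach a first node at which $\ell$ is born. Call this node $o(v,\ell)$.

A $\Phi$-derivation is *nested* if its nodes can be given nonempty open intervals $I_v$, with rational endpoints, that satisfy the following condition.

> **(N)** The intervals of the children of $v$ are pairwise disjoint subsets of $I_v$. Every location born at $v$ lies in the remainder $J_v=I_v\setminus\bigcup_{u\text{ child of }v}I_u$.

The sets $J_v$ are pairwise disjoint. Hence in a nested derivation no location is born twice, and $o(v,\ell)=o(\ell)$ depends only on $\ell$.

**Lemma 4.**

**(a)** *Every $\Phi$-derivation has the same shape as a nested one.*

**(b)** *If $D$ is nested, every location that occurs both inside and outside $D_v$ belongs to $B(v)$.*

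**(c)** *If $D$ is nested and $D'$ has the same shape, then $D'=f(D)$ for some map $f:\mathbb Q\to\mathbb Q$ with $f^{-1}(k)=\{k\}$ for all $k\in K$.*

*Proof.* (a) Choose intervals from the root down, giving the children of each node disjoint subintervals, so that every $J_v$ is infinite. For each node $u$, choose an injection $\iota_u$ from the locations born at $u$ into $J_u\setminus K$. At each node $v$, replace every $\ell\notin K$ by $\iota_{o(v,\ell)}(\ell)$.

At each node this renaming is injective and fixes $K$, so it yields an instance with the same label. A node and its parent rename the arguments of the node's head in the same way, so heads still match calls. The locations now born at $v$ lie in $J_v$.

(b) Let $\ell\notin K$ be such a location. The node $o(\ell)$ lies at or above a node outside $D_v$, so it is outside $D_v$. The walk from an occurrence inside $D_v$ up to $o(\ell)$ therefore passes through $v$ without stopping. Thus $\ell\in B(v)$.

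(c) The instances $\nu_v$ and $\nu'_v$ have the same label. So there is a bijection $f_v$ between their sets of values with $f_v\circ\nu_v=\nu'_v$, and it fixes $K$ pointwise. If $u$ is the parent of $v$, then $f_u$ and $f_v$ agree on $B(v)$. Hence $f_v(\ell)=f_{o(\ell)}(\ell)$ for every $\ell\notin K$ occurring at $v$. The union of the $f_v$ is therefore a function. Extend it by the identity to obtain $f$. ∎

### 2.3 Satisfaction as a sum

A *token* is a symbol $[\ell]$, where $\ell$ is a location, or $[\alpha,\tau]$, where $\alpha$ is a ground atom and $\tau\in\mathbb Q$ is a *time*. A *weight* is a finite formal integer combination of tokens. Its *norm* is the sum of the absolute values of its coefficients.

A *test* specifies allowed weights for each cell, and allowed totals. We use three tests.

* **all.** Every cell has weight $0$, and the allowed total is $0$.
* **clash.** A cell with address $\ell$ may have weight $0$ or $[\ell]$. The allowed totals are the weights $2[\ell]$ for $\ell\in\mathbb Q$.
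* **right.** A cell $c$ may have weight
$$[\alpha,\tau]-[\alpha_1,\tau_1]-\dots-[\alpha_k,\tau_k]$$
whenever some instance of a right rule has cell $c$, head $\alpha$ and calls $\alpha_1,\dots,\alpha_k$, and $\tau<\tau_i$ for all $i$. The allowed totals are the sums $[\alpha_1,\tau_1]+\dots+[\alpha_k,\tau_k]$, where $\alpha_1,\dots,\alpha_k$ are the calls of an instance of a rule for $\Psi$ and the times are arbitrary.

A $\Phi$-derivation $D$ *passes* a test if the members of $\operatorname{cells}(D)$ can be given allowed weights such that

1. their sum is an allowed total, and
2. for every node $v$, their sum over $\operatorname{cells}(D_v)$ has norm at most $3w$.

Clearly $D$ always passes **all**, and it passes **clash** exactly when $\operatorname{cells}(D)$ clashes.

To illustrate **right**, take the rule $\mathit{ls}(x,y)\Leftarrow\exists z.\,x\mapsto z*\mathit{ls}(z,y)$. Along a list, the cell $\ell_i\mapsto\ell_{i+1}$ can be given the weight $[\mathit{ls}(\ell_i,\ell),i]-[\mathit{ls}(\ell_{i+1},\ell),i+1]$. The sum over any segment telescopes to two tokens. The times prevent a detached cycle from summing to zero.

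**Lemma 5.** *Let $D$ be a nested $\Phi$-derivation such that $h=\operatorname{cells}(D)$ is a heap. Then $D$ passes* **right** *if and only if $h=\operatorname{cells}(E)$ for some $\Psi$-derivation $E$.*

*Proof.* Suppose $D$ passes. Take the instances and times that witness the weights and the total. Move the negative terms of the equation in condition 1 to the other side. It then says that two multisets are equal: the timed heads of the cells' instances, and all the timed calls, including those of the $\Psi$-instance.

Match these multisets bijectively, and attach each cell's instance as the child for its matching call. Every instance other than the $\Psi$-instance now has exactly one parent. Following parents strictly decreases the time of the head until the $\Psi$-instance is reached, so there are no cycles. We obtain a $\Psi$-derivation whose multiset of cells is $h$.

Conversely, let $h=\operatorname{cells}(E)$. For each non-root node $e$ of $E$, put $T_e=[\text{head of }e,\ \text{depth of }e]$. Give the cell of $e$ the allowed weight
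$$T_e-\sum_{e'\text{ child of }e}T_{e'}.$$
The weights of a set $X$ of non-root nodes add up to
$$\sum_{e\text{ non-root}}\bigl(\mathbf 1_X(e)-\mathbf 1_X(\text{parent of }e)\bigr)\,T_e.\tag{1}$$
If $X$ contains all non-root nodes, only the children of the root remain, and the sum is an allowed total.

Now let $X$ consist of the nodes whose cells belong to $D_v$. A node $e$ contributes to (1) only if exactly one of $e$ and its parent is in $X$. At most $w$ contributing nodes are children of the root. For any other contributing node, (PC) shows that its address lies in $K$ or occurs both inside and outside $D_v$. By Lemma 4(b), that address lies in $B(v)$. Distinct nodes have distinct addresses, because $h$ is a heap. So (1) has norm at most $w+|B(v)|\le3w$. ∎

For each test $T$, let $L_T$ be the set of shapes of nested $\Phi$-derivations that pass $T$.

**Proposition 6.** *The sequent is valid for the store $s$ if and only if*
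$$L_{\mathbf{all}}\subseteq L_{\mathbf{clash}}\cup L_{\mathbf{right}}.$$

*Proof.* Suppose the sequent is valid for $s$, and let $D$ be nested. If $\operatorname{cells}(D)$ clashes, then $D$ passes **clash**. Otherwise $\operatorname{cells}(D)$ is a heap satisfying $\varphi$, hence some $\psi_i$, and $D$ passes **right** by Lemma 5.

Conversely, suppose the inclusion holds. Let $h=\operatorname{cells}(D')$ be a heap, where $D'$ is a $\Phi$-derivation. By Lemma 4(a), the shape of $D'$ is in $L_{\mathbf{all}}$. So some nested $D$ of that shape passes **clash** or **right**. Take $f$ with $f(D)=D'$ from Lemma 4(c).

A clash in $D$ would be mapped to a clash in $h$. Hence $\operatorname{cells}(D)$ is a heap and $D$ passes **right**. By Lemma 5, $\operatorname{cells}(D)=\operatorname{cells}(E)$ for some $\Psi$-derivation $E$.

The map $f$ fixes $K$ and preserves equalities. It also preserves disequalities with one side in $K$, since $f^{-1}(k)=\{k\}$ for $k\in K$. All disequalities in $E$ are of this kind. Thus $f(E)$ is a $\Psi$-derivation, and $\operatorname{cells}(f(E))=h$. ∎

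### 2.4 Adding up with a tree automaton

A nondeterministic bottom-up tree automaton has transitions $a(q_1,\dots,q_k)\to q$. Such a transition allows state $q$ at a node labelled $a$ whose children have states $q_1,\dots,q_k$. A tree is accepted if a final state can be reached at its root.

**Lemma 7.** *Each $L_T$ is accepted by a tree automaton with $N^{O(w^2)}$ states, which can be constructed in time $N^{O(w^3)}$.*

*Proof.* We first allow infinitely many states. A state is a triple $(\alpha,I,\beta)$, where $\alpha$ is a ground atom, $I$ is a nonempty open interval with rational endpoints, and $\beta$ is a weight of norm at most $3w$. It is final if $\alpha=\Phi$ and $\beta$ is an allowed total. There is a transition
$$a\bigl((\alpha_1,I_1,\beta_1),\dots,(\alpha_k,I_k,\beta_k)\bigr)\to(\alpha,I,\beta)$$
whenever some instance with label $a$ satisfies these conditions:

* its head is $\alpha$ and its calls are $\alpha_1,\dots,\alpha_k$;
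* condition (N) holds for it, with interval $I$ and child intervals $I_1,\dots,I_k$;
* $\beta$ is the sum of $\beta_1,\dots,\beta_k$ and one allowed weight for each of its cells.

An accepting run, together with witnesses for its transitions, is precisely a nested $\Phi$-derivation with weights showing that it passes $T$. So this automaton accepts $L_T$.

*Passing to orbits.* Let $G$ be the group of increasing bijections of $\mathbb Q$ that fix $K$ pointwise. It acts on states by acting on all locations, endpoints and times. It leaves labels unchanged and preserves transitions and final states. Form the quotient automaton by replacing every state with its orbit.

Every run projects to a run of the quotient. Conversely, we claim that if the quotient reaches an orbit $O$ on a tree, then the original automaton reaches *every* state of $O$ on that tree. The last transition of the quotient run is the image of some transition $a(q_1,\dots,q_k)\to q$ with $q\in O$. By induction, each $q_i$ is reached on the $i$-th subtree, so $q$ is reached. Applying elements of $G$ to this run gives all of $O$. Thus the quotient also accepts $L_T$.

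*Size and construction.* A state is written with $O(w^2)$ symbols, counting a rational as one symbol. A transition or a final state, together with its witnessing instances and times, is written with at most $r=O(w^3)$ symbols. Let $R$ consist of $K$ and $r$ points from each of the $|K|+1$ gaps into which $K$ divides $\mathbb Q$.

A finite increasing partial map that fixes $K$ pointwise extends, piecewise linearly, to an element of $G$. So each of the objects above can be moved by $G$ to one that uses only rationals from $R$. In particular, we get a canonical representative of a state's orbit by moving its rationals outside $K$, in order, to the leftmost points of $R$ in their gaps.

There are therefore $(N+|R|)^{O(w^2)}=N^{O(w^2)}$ orbits. To construct the quotient, enumerate the $N^{O(w^3)}$ candidate transitions and final states over $R$, with their witnesses. Check each directly, and replace its states by their representatives. ∎

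**Proof of Theorem 2.** Build the three automata, with $M=N^{O(w^2)}$ states in total. For a tree $t$, let $S(t)$ be the set of their states that are reachable at its root. The set $S(a(t_1,\dots,t_k))$ is determined by $a$ and $S(t_1),\dots,S(t_k)$, and $k\le w$. So we can compute the family of all sets $S(t)$ by saturation. This takes at most $2^M+1$ rounds, each examining at most $N^{O(w)}2^{Mw}$ combinations.

The inclusion in Proposition 6 fails exactly when some $S(t)$ contains a final state for **all** and none for the other two tests. Over all stores and sequents, the running time is $2^{N^{O(w^2)}}=2^{2^{O(w^2\log N)}}$. ∎

**Remark (the established case).** If the rules reachable from $\varphi$ are established, the hypothesis on disequalities in Theorem 2 can be dropped. It was used only in the last paragraph of the proof of Proposition 6. Under establishment, every location occurring in $D$ lies in $K$ or is an address. The map $f$ is injective on addresses, because $f(\operatorname{cells}(D))$ does not clash, and it satisfies $f^{-1}(k)=\{k\}$ for $k\in K$. It is thus injective on the locations of $D$, and can be chosen to be a permutation of $\mathbb Q$. A permutation preserves all disequalities. So the same proof gives the 2-EXPTIME upper bound for established symbolic-heap entailments [7].

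## 3. The lower bound

We describe candidate computations and faulty computations by two tree grammars with a counter. We then store the counter in predicate parameters.

### 3.1 Machines

Fix a 2-EXPTIME-complete language. By [12], it is accepted by a one-tape alternating Turing machine in exponential space. We use the following standard conventions.

The states $q\in Q$ are existential, universal, accepting or rejecting, and $q_0$ is the initial state. Every non-halting configuration has two successors, numbered $0$ and $1$. An input is accepted if it has a finite accepting computation tree.

On a given input, configurations are words of length $m=2^n$, where $n$ is polynomial in the input length. Their alphabet is $\Delta=\Gamma\cup(Q\times\Gamma)\cup\{\#\}$, where $\Gamma$ is the tape alphabet and $\square\in\Gamma$ is the blank. A configuration begins and ends with $\#$ and contains exactly one symbol from $Q\times\Gamma$.

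There are fixed functions $\delta_0,\delta_1:\Delta^3\to\Delta$ such that each inner symbol of the $d$-successor is $\delta_d$ of the three old symbols centred at that position. We set $\delta_d(a,\#,c)=\#$.

### 3.2 Two grammars

Let $\Lambda=\Delta\times\{0,1\}$, and consider the finite trees
$$t::=\mathsf{end}\ \mid\ \lambda\cdot t\ \mid\ \mathsf{fork}(t,t)\qquad(\lambda\in\Lambda).$$
Ignoring forks, each branch spells a word $(a_0,d_0)(a_1,d_1)\cdots$. A tree has an *error* if, on some branch and for some $i\ge1$, position $i+m$ exists and
$$a_{i+m}\ne\delta_{d_{i+m}}(a_{i-1},a_i,a_{i+1}).$$
In the grammars below, subscripts of nonterminals range over $0,\dots,m-1$.

**Candidates.** Write the initial configuration, preceded by one extra $\#$, as $b_1\cdots b_r\,\square^j\,\#$, where $r$ is linear in the input length. Let $\mathit{Init}^{r+1}$ stand for $\mathit{Pad}_j$. The productions are
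$$\begin{aligned}
\mathit{Init}^i&\to(b_i,0)\cdot\mathit{Init}^{i+1}&&(1\le i\le r),\\
\mathit{Pad}_{k+1}&\to(\square,0)\cdot\mathit{Pad}_k,\\
\mathit{Pad}_0&\to(\#,0)\cdot\mathit{Next}^{q_0},\\
\mathit{Conf}^{d,q}_{k+1}&\to(a,d)\cdot\mathit{Conf}^{d,q}_k&&(a\in\Delta\text{ contains no state other than }q),\\
\mathit{Conf}^{d,q}_0&\to(\#,d)\cdot\mathit{Next}^q,\\
\mathit{Next}^q&\to\mathsf{end}&&(q\text{ accepting}),\\
\mathit{Next}^q&\to\mathsf{fork}\bigl(\mathit{Conf}^{d,q'}_{m-1},\mathit{Conf}^{d',q''}_{m-1}\bigr).
\end{aligned}$$
In the last production, $q'$ and $q''$ are arbitrary. Either $q$ is universal and $(d,d')=(0,1)$, or $q$ is existential and $d=d'$.

After its first letter, a tree generated by $\mathit{Init}^1$ consists of blocks of $m$ letters. Each block has a tag $d$ and a declared state $q$, and the first block is the initial configuration. By induction along branches, the tree has no error exactly when each later block is the $d$-successor of the preceding block, where $d$ is the later block's tag. In that case the declared states are the true states. Hence **the input is accepted if and only if $\mathit{Init}^1$ generates a tree without an error.**

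**Errors.** For all $\lambda\in\Lambda$, $a,b,c,e\in\Delta$ and $d\in\{0,1\}$, take the productions
$$\begin{aligned}
\mathit{Any}&\to\mathsf{end}\mid\lambda\cdot\mathit{Any}\mid\mathsf{fork}(\mathit{Any},\mathit{Any}),\\
\mathit{Err}&\to\lambda\cdot\mathit{Err}\mid(a,d)\cdot\mathit{Err}^a,\\
\mathit{Err}^a&\to(b,d)\cdot\mathit{Err}^{ab},\\
\mathit{Err}^{ab}&\to(c,d)\cdot\mathit{Err}^{abc}_{m-2},\\
\mathit{Err}^{abc}_{k+1}&\to\lambda\cdot\mathit{Err}^{abc}_k,\\
\mathit{Err}^{abc}_0&\to(e,d)\cdot\mathit{Any}\qquad\text{if }e\ne\delta_d(a,b,c).
\end{aligned}$$
For every $\mathit{Err}$-nonterminal $X$, add $X\to\mathsf{fork}(X,\mathit{Any})\mid\mathsf{fork}(\mathit{Any},X)$.

These productions choose a branch, remember three consecutive symbols, skip $m-2$ letters, and require the next symbol to be wrong. Hence **$\mathit{Err}$ generates exactly the trees with an error.**

### 3.3 From grammars to rules

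Take $\kappa=2$; for larger $\kappa$, pad all records with $\mathsf{nil}$. Use the fixed set of constants $C=\Lambda\cup\{\mathsf0,\mathsf1,\mathsf{nil},\mathsf{top}\}$.

A nonterminal without a subscript becomes a predicate $X(x)$. A whole family $(X_k)_{k<m}$ becomes a single predicate $X(x,u_1,\dots,u_n)$, where $\vec u$ holds $k$ in binary. Ignoring subscripts for the moment, translate productions as follows.

| Production | Rule |
|---|---|
| $X\to\mathsf{end}$ | $X(x)\Leftarrow x\mapsto(\mathsf{nil},\mathsf{nil})$ |
| $X\to\lambda\cdot Y$ | $X(x)\Leftarrow\exists y.\ x\mapsto(\lambda,y)*Y(y)$ |
| $X\to\mathsf{fork}(Y,Z)$ | $X(x)\Leftarrow\exists y,z.\ x\mapsto(y,z)*Y(y)*Z(z)$ |

Subscripts are handled in four ways.

* A fixed subscript on the right of a production is written with the constants $\mathsf0$ and $\mathsf1$.
* An unchanged subscript is passed on as $\vec u$.
* The subscript $0$ on the left adds the atoms $u_1=\mathsf0*\dots*u_n=\mathsf0$.
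* A scheme $X_{k+1}\to\lambda\cdot X_k$ becomes $n$ rules, one for each position $i$ of the last nonzero bit:

$$\begin{aligned}
X(x,\vec u)\Leftarrow\exists y.\ &x\mapsto(\lambda,y)*u_i=\mathsf1*u_{i+1}=\mathsf0*\dots*u_n=\mathsf0\\
&*X(y,u_1,\dots,u_{i-1},\mathsf0,\mathsf1,\dots,\mathsf1).
\end{aligned}$$

These rules can be computed in polynomial time. Together with the sequent
$$\mathsf0\ne\mathsf1*\mathit{Init}^1(\mathsf{top})\ \vdash\ \mathit{Err}(\mathsf{top}),\tag{2}$$
they form a progressing, connected and e-restricted problem.

**Proof of Theorem 3.** Given a store $s$, a *layout* of a tree is a heap obtained as follows. Give the nodes distinct addresses, with $s(\mathsf{top})$ at the root. An end node stores $(s(\mathsf{nil}),s(\mathsf{nil}))$. A $\lambda$-node stores $s(\lambda)$ and the address of its child. A fork stores the addresses of its two children.

If $s(\mathsf0)\ne s(\mathsf1)$, the rules simulate the productions step by step. So the heaps satisfying $\mathit{Init}^1(\mathsf{top})$ are exactly the layouts of trees generated by $\mathit{Init}^1$, and likewise for $\mathit{Err}$.

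If the input is rejected, every tree generated by $\mathit{Init}^1$ has an error, so (2) is valid.

If the input is accepted, take an error-free tree $t$ generated by $\mathit{Init}^1$. Choose an injective store $s$ and a layout $h$ of $t$ whose addresses avoid $s(\Lambda\cup\{\mathsf{nil}\})$. The first field of each cell is then $s(\mathsf{nil})$, or $s(\lambda)$ for a unique $\lambda$, or an allocated address. These cases are mutually exclusive, so $h$ is a layout of no tree other than $t$. Thus $(s,h)$ satisfies the left side of (2) but not the right side.

Hence (2) is valid exactly when the input is rejected. Since 2-EXPTIME is closed under complement, this proves Theorem 3 and completes the proof of Theorem 1. ∎
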